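\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\ddbar}{\sqrt{-1} \partial \overline{\partial}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The singular Demailly-P\u{a}un theorem]{An elementary proof of the singular Demailly-P\u{a}un theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the numerical criterion of Collins-Tosatti for a $(1,1)$ class to be K\"ahler near a compact analytic subvariety, without using resolution of singularities, the Calabi-Yau theorem, or the smooth case of the criterion.
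\end{abstract}

\maketitle

\section{Introduction}
By the Nakai-Moishezon criterion, the ampleness of a line bundle on a projective variety can be read off from its intersection numbers with subvarieties, and Campana-Peternell \cite{CP} showed that the same is true of $\mathbb{R}$-divisors. The transcendental counterpart is due to Demailly-P\u{a}un \cite{DP}: on a compact K\"ahler manifold, the set of $(1,1)$ classes with positive volume on every subvariety has the K\"ahler cone as a connected component. Answering a question of Conlon and Hein, Collins-Tosatti \cite{CT} carried this over to singular subvarieties of a K\"ahler manifold.

The purpose of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[Collins-Tosatti]\label{main}
Let $E$ be a compact analytic subvariety of a K\"ahler manifold $(M,\omega)$, which need not be compact or complete. Suppose that a smooth closed real $(1,1)$ form $\alpha$ on $M$ satisfies
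\begin{equation}\label{pos}
\int_V \alpha^{k}\wedge\omega^{\dim V-k}>0,\qquad 1\leq k\leq \dim V,
\end{equation}
for every irreducible analytic subvariety $V\subset E$ of positive dimension. Then $\alpha+\ddbar\vp$ is a K\"ahler metric on some open neighborhood $U$ of $E$ in $M$, for some $\vp\in C^\infty(U,\mathbb{R})$. When $M$ is open in the regular locus of a projective variety, it is enough to assume \eqref{pos} for $k=\dim V$.
\end{theorem}

The proof in \cite{CT} resolves the singularities of $E$, and then uses the smooth Demailly-P\u{a}un theorem, the equality of the null and non-K\"ahler loci \cite{CT0}, and the method of \cite{CT0} for extending K\"ahler currents. Versions with no ambient manifold were later obtained by Das-Hacon-P\u{a}un \cite{DHP} for normal spaces, and by Vu \cite{Vu} in general. Vu's argument is the most economical that we know. It still needs Hironaka's theorem and the central result of \cite{DP}, that a nef class of positive volume on a compact K\"ahler manifold contains a K\"ahler current with analytic singularities. The latter rests in turn on Yau's theorem \cite{Ya} and on Demailly's regularization theorem \cite{De92}. The later and shorter constructions of the K\"ahler current \cite{Ch, Po, To} also rely on Yau's theorem.

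None of these theorems is used below. We work directly on the regular locus of $E$, and our main tools are the local theory of Bedford-Taylor and H\"ormander's $L^2$ estimate. In particular, for $E=M$ we obtain the original criterion of Demailly-P\u{a}un without the Calabi-Yau theorem.

The new step is Proposition \ref{current}, where a K\"ahler current in a nef class $[\beta]$ of positive volume is produced by Perron's method. We take the largest bounded function $u\leq 0$ with
$$\beta+\ve\omega+\ddbar u\geq \delta e^{\ve u}\omega.$$
The factor $e^{\ve u}$ makes the existence of such functions obvious. Maximality forces the Monge-Amp\`ere mass of $\{u<0\}$ to be $O(\delta)$. Hence, for small $\delta$, the set $\{u=0\}$ has a definite volume, and $u$ cannot tend to $-\infty$ everywhere as $\ve\to 0$. We have not found this argument in the literature. It is related to the use of envelopes and contact sets in \cite{BD, WN}, and its key estimate \eqref{key} is a weak form of an eigenvalue inequality used in \cite{DP, Ch}.

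The remaining steps adapt known ideas. In Proposition \ref{smooth} we smooth the current outside a subvariety by patching Bergman kernels. This is the method of Demailly \cite{De92}; only a small part of it is needed, and with a suitable volume form that part works on a singular variety. The surrounding scheme, namely the continuity argument, the induction on the set of poles, the final gluing and the reduction of the projective case, comes from \cite{Pa, DP} and is also followed in \cite{Vu}.

\section{Proof of Theorem \ref{main}}
We write $dd^c=\ddbar$ and $\theta_u=\theta+dd^cu$, and abbreviate plurisubharmonic to psh. Products of currents with bounded potentials are those of Bedford-Taylor. We will rely on the following three classical results.

\begin{itemize}
\item[(A)] (Balayage, \cite[Proposition 9.1]{BT}.) Let $v$ be a bounded psh function on an open set $D\subset\mathbb{C}^n$, and $B\Subset D$ an open ball. There is a bounded psh function $\hat{v}\geq v$ on $D$ with $\hat{v}=v$ on $D\setminus B$ and $(dd^c\hat{v})^n=0$ on $B$.
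\item[(B)] (Demailly's inequality, see \cite[Chapter 3]{GZ}.) If $v,w$ are bounded psh functions on $D$ and $1\leq k\leq n$, then
$$(dd^c\max(v,w))^k\geq \mathbf{1}_{\{v\geq w\}}(dd^cv)^k+\mathbf{1}_{\{v<w\}}(dd^cw)^k.$$
\item[(C)] (H\"ormander's estimate, see \cite[Chapter 5]{Dea}, for the anticanonical bundle.) Let $(\Omega,\omega_0)$ be a Stein K\"ahler manifold. Let $\nu$ be a measure on $\Omega$ whose density in local holomorphic coordinates is $e^{-\phi}$, with $\phi$ psh and $dd^c\phi\geq\omega_0$. Then every $\db$-closed $(0,1)$ form $\xi\in L^2(\nu)$ equals $\db\zeta$ for a function $\zeta$ with $\int|\zeta|^2d\nu\leq\int|\xi|^2_{\omega_0}d\nu$.
\end{itemize}

We also use the regularized maximum $\rmax$ of \cite[I.5.18]{Demb}, with all parameters equal to $1$. It is smooth, it differs from the maximum by at most $1$, and it is unchanged if we omit an argument lying at least $2$ below another one. At each point, $dd^c\,\rmax(w_1,\dots,w_l)$ is bounded below by a convex combination of the forms $dd^cw_j$.

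Let us say that a closed form $\theta$ is {\em K\"ahler near} a compact set if $\theta_\vp>0$ on a neighborhood of this set in $M$, for some smooth $\vp$. We assume \eqref{pos}, and we may take $M$ connected, of dimension $N$. Decreasing sequences of compact analytic sets are stationary, so by Noetherian induction we may assume that $\alpha$ is K\"ahler near every analytic subset $Z\subsetneq E$. We may also assume that $\dim E>0$, the case of a finite set being trivial. Put
$$t_0=\inf\{t\geq 0 : \alpha+t\omega \text{ is K\"ahler near }E\},\qquad \beta=\alpha+t_0\omega.$$
Since $E$ is compact, $t_0$ is finite and the condition on $t$ is open. It therefore suffices to prove that $\beta$ is K\"ahler near $E$, for this forces $t_0=0$.

Fix a connected component $X$ of $E_{reg}$ of dimension $n>0$. Its closure $\ov{X}$ is an irreducible component of $E$, the sets $E\setminus X$ and $S=\ov{X}\setminus X$ are analytic, and $X$ has finite volume. The definition of $t_0$, and \eqref{pos} for $V=\ov{X}$, give
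\begin{equation}\label{nef}
\beta+\ve\omega \text{ is K\"ahler near $E$ for all }\ve>0,\qquad \int_X\beta^n>0.
\end{equation}

Choose finitely many coordinate balls $B_i=\{|z^{(i)}|<3\}$ in $M$, each relatively compact in its chart, such that the balls $\{|z^{(i)}|<1\}$ cover $E$, and such that the ideal sheaf of $E$ is generated near $\ov{B_i}$ by a finite tuple $g_i=(g_{il})_l$ of holomorphic functions. Let $B_i'=\{|z^{(i)}|\leq 2\}$. We will use the following standard patching device twice.

\begin{lemma}\label{patch}
Let $\eta$ be a real $(1,1)$ form on an open set $\Omega\subset X$. Suppose that $w_i\in C^\infty(\Omega\cap B_i)$ satisfy $dd^cw_i\geq\eta$, and $|w_i-w_j|\leq A$ on $\Omega\cap B_i'\cap B_j'$. Then there is $w\in C^\infty(\Omega)$ such that $w-w_i$ is bounded on $\Omega\cap B_i'$ and $dd^cw\geq\eta-C(A+1)\omega$, where $C$ depends only on $\omega$ and the charts.
\end{lemma}
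\begin{proof}
Let $w(x)$ be the regularized maximum of $w_i(x)-(A+1)|z^{(i)}(x)|^2$ over all $i$ with $x\in B_i'$. If $|z^{(i)}(x)|=2$, choose $j$ with $|z^{(j)}(x)|<1$. At $x$ the $j$-th term exceeds the $i$-th by at least $3$, so the latter can be omitted near $x$. Thus $w$ is smooth, and the other properties are immediate.
\end{proof}

Let $J_i$ be the sum of the squared moduli of the minors of size $N-n$ of the Jacobian matrix of $g_i$ (with $J_i=1$ if $n=N$). By the Jacobian criterion, a point of $\ov{X}\cap B_i$ is a zero of $J_i$ exactly when it lies in $S$. Near each point of $\ov{B_i}\cap\ov{B_j}$ we have $g_i=Pg_j$ for a holomorphic matrix $P$, hence $dg_i=P\,dg_j$ along $E$. So $J_i/J_j$ is bounded on $X\cap B_i\cap B_j$. Applying Lemma \ref{patch} to the psh functions $\log J_i$ and subtracting a constant, we get (as in \cite[Lemma 5]{De90}) a smooth function $\rho\leq 0$ on $X$ such that
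\begin{equation}\label{rho}
dd^c\rho\geq-C\omega,\qquad \rho-\log J_i\ \text{ is bounded on }X\cap B_i.
\end{equation}
In particular the sets $\{\rho\geq -c\}$ are compact. This lets us integrate by parts on $X$, by the cutoff argument familiar from the Skoda-El Mir theorem.

\begin{lemma}\label{stokes}
If $\theta$ is a smooth closed real $(1,1)$ form on $M$ and $u$ is a bounded $\theta$-psh function on $X$, then $\int_X\theta_u^k\wedge\omega^{n-k}=\int_X\theta^k\wedge\omega^{n-k}$ for $0\leq k\leq n$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a smooth convex function on $\mathbb{R}$ with $\kappa=0$ on $(-\infty,-1]$ and $\kappa(0)=1$. The functions $\chi_j=\kappa(\rho/j)$ have compact support in $X$, increase to $1$, and satisfy $dd^c\chi_j\geq -C\omega/j$. Let $T$ be a closed positive current of bidimension $(1,1)$ on $X$ with $\int_X\omega\wedge T<\infty$. The measure $dd^c\chi_j\wedge T$ has integral zero and its negative part has mass $O(1/j)$, so its total variation is $O(1/j)$. Therefore
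$$\int_X\chi_j(\theta_u-\theta)\wedge T=\int_Xu\,dd^c\chi_j\wedge T\to 0,$$
and so $\int_X\theta_u\wedge T=\int_X\theta\wedge T$.

We now prove the lemma by induction on $k$, with $\omega^{n-k}$ replaced by any product $\Theta$ of $n-k$ smooth closed real $(1,1)$ forms on $M$. Writing each factor $\gamma$ as $(\gamma+C\omega)-C\omega$, we may assume that the factors are positive along $E$. Then $T=\theta_u^{k-1}\wedge\Theta$ is closed and positive. By the induction hypothesis it has finite mass and $\int_X\theta\wedge T=\int_X\theta^k\wedge\Theta$, so the identity above completes the step.
\end{proof}

We come to the main step.

\begin{proposition}\label{current}
There are $\delta>0$ and a $\beta$-psh function $\psi\leq 0$ on $X$, not identically $-\infty$, with $\beta+dd^c\psi\geq\delta\omega$.
\end{proposition}
\begin{proof}
By \eqref{nef} we can fix $\delta>0$ such that
\begin{equation}\label{delta}
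\int_X\beta^n-2n\delta\int_X\beta^{n-1}\wedge\omega>0.
\end{equation}
For $0<\ve\leq 1$ let $\theta=\beta+\ve\omega$, and let $\mathcal{F}_\ve$ be the set of bounded $\theta$-psh functions $u\leq 0$ on $X$ which satisfy, in the sense of currents,
\begin{equation}\label{sub}
\theta_u\geq\delta e^{\ve u}\omega.
\end{equation}
By \eqref{nef} there is a smooth $\vp$ with $\theta_\vp>0$ near $E$, and then $\vp-C\in\mathcal{F}_\ve$ for large $C$. By (B) with $k=1$, the inequality \eqref{sub} is preserved by taking maxima, on any open set. So Choquet's lemma gives an increasing sequence in $\mathcal{F}_\ve$ which converges almost everywhere to the upper semicontinuous regularization $u_\ve$ of $\sup\mathcal{F}_\ve$. Since \eqref{sub} passes to the limit, $u=u_\ve$ is the greatest element of $\mathcal{F}_\ve$. We claim that
\begin{equation}\label{key}
\theta_u^n\leq 2n\delta\,\theta_u^{n-1}\wedge\omega\quad\text{on the open set }\{u<0\}.
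\end{equation}

Any point of $\{u<0\}$ is the center of a coordinate ball $D\subset X$ on which $\omega_0=dd^c|z|^2$ satisfies $\omega\leq\omega_0\leq2\omega$, and $\theta=dd^ch$ with $h$ smooth. After shrinking $D$, the psh function $v=u+h$ is bounded and $\sup_Dv\leq\inf_Dh$. Given a ball $B=B(a,r)\Subset D$, let $\hat{v}$ be as in (A), and put
$$q=r^2-|z-a|^2,\qquad u'=\hat{v}-\delta q-h.$$
By the maximum principle $\hat{v}\leq\sup_Dv$, so $u'\leq 0$ on $B$. Also $\theta_{u'}\geq\delta\omega_0\geq\delta\omega$, so $u'$ satisfies \eqref{sub} on $B$. Finally, $u'$ is upper semicontinuous on $D$ and equals $u$ on $\partial B$. Hence the function equal to $\max(u,u')$ on $B$ and to $u$ on $X\setminus B$ is $\theta$-psh. It satisfies \eqref{sub} off $\partial B$, and thus everywhere, since the right side of \eqref{sub} puts no mass on $\partial B$. So it belongs to $\mathcal{F}_\ve$, and maximality gives $u'\leq u$ on $B$. In other words,
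$$0\leq\hat{v}-v\leq\delta q\quad\text{on }B.$$

Let $T$ be a closed positive current of bidimension $(1,1)$ on $D$. Since $\hat{v}-v$ vanishes on $D\setminus B$ and $q$ vanishes on $\partial B$, pairing the compactly supported current $dd^c((v-\hat{v})T)$ with $q$ gives
$$\int_Bq\,(dd^cv-dd^c\hat{v})\wedge T=\int_B(\hat{v}-v)\,\omega_0\wedge T.$$
Therefore
\begin{equation}\label{parts}
0\leq\int_Bq\,(dd^cv-dd^c\hat{v})\wedge T\leq\delta\int_Bq\,\omega_0\wedge T.
\end{equation}
Let $T_k=(dd^cv)^k\wedge(dd^c\hat{v})^{n-1-k}$ for $0\leq k\leq n-1$. The first inequality in \eqref{parts}, with $T=\omega_0\wedge(dd^cv)^k\wedge(dd^c\hat{v})^{n-2-k}$, shows that $\int_Bq\,\omega_0\wedge T_k$ is nondecreasing in $k$. Summing the second inequality over $T=T_0,\dots,T_{n-1}$, and using $(dd^c\hat{v})^n=0$ on $B$, we get
$$\int_Bq\,(dd^cv)^n\leq\delta\sum_{k=0}^{n-1}\int_Bq\,\omega_0\wedge T_k\leq n\delta\int_Bq\,\omega_0\wedge(dd^cv)^{n-1}.$$
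As $B$ was arbitrary, the convolution of the measure $\theta_u^n-2n\delta\,\theta_u^{n-1}\wedge\omega$ with $\max(r^2-|z|^2,0)$ is nonpositive wherever it is defined. Normalizing this kernel to have integral $1$ and letting $r\to0$ proves \eqref{key}.

Next, fix $A$ with $\beta+\omega\leq A\omega$ on $X$. Applying (B) to the $A\omega$-psh functions $u$ and $0$, whose maximum is $0$, gives
$$\mathbf{1}_{\{u=0\}}\theta_u^n\leq\mathbf{1}_{\{u=0\}}(A\omega+dd^cu)^n\leq A^n\omega^n.$$
Together with \eqref{key} and Lemma \ref{stokes}, this yields
\begin{equation}\label{contact}
A^n\int_{\{u_\ve=0\}}\omega^n\geq\int_X(\beta+\ve\omega)^n-2n\delta\int_X(\beta+\ve\omega)^{n-1}\wedge\omega.
\end{equation}
If $\ve'<\ve$ then $\mathcal{F}_{\ve'}\subset\mathcal{F}_\ve$, because the functions involved are nonpositive. So as $\ve\downarrow0$ the functions $u_\ve$ decrease to some $\psi\leq 0$, and the sets $\{u_\ve=0\}$ decrease to $\{\psi=0\}$. Since $X$ has finite volume, \eqref{delta} and \eqref{contact} show that $\{\psi=0\}$ has positive volume. As $X$ is connected, it follows that $\psi$ is $\beta$-psh and $u_\ve\to\psi$ in $L^1_{loc}$. Moreover $e^{\ve\psi}\leq e^{\ve u_\ve}\leq 1$, so $e^{\ve u_\ve}\to1$ almost everywhere, and \eqref{sub} gives $\beta+dd^c\psi\geq\delta\omega$ in the limit.
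\end{proof}

\begin{proposition}\label{smooth}
There are an analytic set $Z$ with $E\setminus X\subset Z\subsetneq E$, and a smooth function $\Psi$ on the manifold $E\setminus Z$, such that $\beta+dd^c\Psi>0$ there and $\Psi(x)\to-\infty$ as $x\to Z$.
\end{proposition}
\begin{proof}
Let $m\geq 1$. On a coordinate ball $D\subset M$ write $\beta-\delta\omega=dd^ch$, so that $\psi+h$ is psh on $X\cap D$. For $f$ holomorphic on $X\cap D$ and $x\in X\cap D$, put
$$\|f\|_D^2=\int_{X\cap D}|f|^2e^{-m(\psi+h)-(n+1)\rho}\omega^n,\qquad K_D(x)=\sup_{\|f\|_D\leq1}|f(x)|^2e^{-mh(x)}.$$
Two choices of $h$ differ by the real part of a holomorphic function, so $K_D$ does not depend on the choice. It follows that $K_D$ increases when $D$ shrinks. As usual, $e^{mh}K_D=\sum|f_l|^2$ for an orthonormal basis $(f_l)$, so $K_D$ is smooth and
\begin{equation}\label{curv}
dd^c\log K_D\geq m(\delta\omega-\beta)\quad\text{where }K_D>0.
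\end{equation}
We write $K_i=K_{B_i}$, and claim the following.
\begin{itemize}
\item[(i)] If $D\subset B_i$ is a ball of radius $r$ in the coordinates $z^{(i)}$, centered at $x\in X$, then $K_D(x)\leq C_rK_i(x)$, with $C_r$ independent of $m$ and $x$.
\item[(ii)] $K_i(x)\to0$ as $x$ tends to a point of $S\cap B_i$.
\end{itemize}
While proving these we drop the index $i$ from $B_i,J_i,g_i,z^{(i)}$, and put $\omega_0=dd^c|z|^2$. By \eqref{rho}, the volume forms $e^{-(n+1)\rho}\omega^n$ and $J^{-n-1}\omega_0^n$ are uniformly equivalent on $X\cap B$.

For (i), we check that (C) applies to the measure
$$\nu=|z-x|^{-2n}e^{-|z|^2-m(\psi+h)}J^{-n-1}\omega_0^n.$$
We have $J=\sum_I|dg_I|^2$, where $dg_I$ runs over the wedge products of $N-n$ of the forms $dg_l$. Given local coordinates $t$ on $X$, define holomorphic functions $a_I$ by
$$dt_1\wedge\dots\wedge dt_n\wedge dg_I=a_I\,dz_1\wedge\dots\wedge dz_N\quad\text{along }X.$$
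The forms $dg_l$ are conormal to $X$, so this makes sense and $|a_I|=|dt_1\wedge\dots\wedge dt_n|\,|dg_I|$, the first norm being taken on $(X,\omega_0)$. Hence the density of $J^{-1}\omega_0^n$ in the coordinates $t$ is a constant multiple of $(\sum|a_I|^2)^{-1}$. The functions $\log\sum|a_I|^2$, $\log J$, $\log|z-x|$ and $\psi+h$ are psh, so $\nu$ has the form required in (C). Next, a generic linear combination $s$ of the minors defining $J$ vanishes on $S\cap B$, but not identically on any component of $X\cap B$. Then $\Omega=(X\cap B)\setminus\{s=0\}$ is a closed submanifold of $B\setminus\{s=0\}$, and so it is Stein.

Now let $\|f\|_D\leq1$, and let $\chi$ be a cutoff function supported in $D$, equal to $1$ on $B(x,r/2)$, with $|\db\chi|\leq C/r$. By (C) we can solve $\db\zeta=f\db\chi$ on $\Omega$ with $\int|\zeta|^2d\nu\leq C_r$. The function $F=\chi f-\zeta$ is holomorphic on $\Omega$ and satisfies $\|F\|_B\leq C_r$, for a larger constant. Being locally $L^2$ on $X\cap B$, it extends holomorphically across $\{s=0\}$. Then $\zeta=f-F$ is holomorphic near $x$, and it vanishes at $x$ because $|z-x|^{-2n}$ is not integrable there. Thus $F(x)=f(x)$, which proves (i).

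For (ii), let $x\in X$ be close to a given point of $S\cap B$, and let $d$ be its Euclidean distance from $S$. Then $X\cap B(x,d)$ is a closed complex submanifold of $B(x,d)$, hence a minimal one, and $J\leq Cd^2$ on it. If $\|f\|_B\leq1$, the mean value inequality for nonnegative subharmonic functions on minimal submanifolds \cite[Chapter 1]{CM} gives the first inequality in
$$|f(x)|^2\leq Cd^{-2n}\int_{X\cap B(x,d)}|f|^2\omega_0^n\leq C_m\,d^{-2n}d^{2n+2}.$$
The second holds because $\psi\leq0$ and $h$ is locally bounded. This proves (ii).

If $x\in X\cap B_i\cap B_j$, we can apply (i) to a ball $D\subset B_i\cap B_j$ and get
\begin{equation}\label{compare}
K_j(x)\leq K_D(x)\leq C_rK_i(x).
\end{equation}
So the zero sets of the $K_i$ agree on overlaps. Let $Z$ be the union of these sets and $E\setminus X$. By (ii), every $f$ with $\|f\|_{B_i}\leq 1$ extends by zero to a continuous function on $\ov{X}\cap B_i$, which becomes holomorphic on the normalization. The common zero set of these functions is $Z\cap\ov{X}\cap B_i$. Since the normalization map is finite, it follows that $Z$ is analytic.

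To see that $Z\neq E$, take $x\in X$ with $\psi(x)>-\infty$. If a psh function $v$ is finite at a point, then $e^{-v}$ is integrable near that point \cite[\S 4.4]{Ho}. So $\|1\|_D<\infty$ for a small ball $D$ centered at $x$. Hence $K_D(x)>0$, and $x\notin Z$ by (i).

By compactness, a single radius $r$ works in \eqref{compare} for all $x\in X\cap B_i'\cap B_j'$. Lemma \ref{patch} therefore applies to $w_i=\log K_i$ on $E\setminus Z$, with $A$ independent of $m$. Let $w$ be the resulting function and $\Psi=w/m$. Then $\Psi\to-\infty$ along $Z$, by (ii) and the continuity of the $K_i$. By \eqref{curv} we have $\beta+dd^c\Psi\geq(\delta-C/m)\omega$ with $C$ independent of $m$, and it remains to take $m$ large.
\end{proof}

We can now show that $\beta$ is K\"ahler near $E$. By the induction hypothesis $\alpha$, and hence $\beta$, is K\"ahler near $Z$. Choose an open set $W\Subset M$ containing $Z$, and a smooth function $\vp$ with $\beta_\vp>0$ near $\ov{W}$. After subtracting a constant from $\vp$, we have $\vp<\Psi-2$ on the compact set $E\cap\partial W$. Define $\Phi$ on $E\setminus Z$ to be $\rmax(\Psi,\vp)$ inside $W$ and $\Psi$ outside $W$. Then $\Phi$ is smooth, $\beta_\Phi>0$ on $E\setminus Z$, and $\Phi=\vp$ close to $Z$, since $\Psi\to-\infty$ there. As $E\setminus Z$ is a closed submanifold of $M\setminus Z$, a partition of unity extends $\Phi$ to a smooth function on $M$ which equals $\vp$ on a neighborhood of $Z$ in $M$. The form $\beta_\Phi$ is then positive on $T_xM$ for $x\in Z$, and on $T_xE$ for $x\in E\setminus Z$.

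To correct the normal directions, let $G=\sum_i\tau_i|g_i|^2$, where $\tau_i\geq0$ is smooth, compactly supported in $B_i$, and positive on $B_i'$. At points of $E$ we have
$$dd^cG=\sum_{i,l}\tau_i\sqrt{-1}\,dg_{il}\wedge d\ov{g_{il}}\geq0,$$
and for $x\in E\setminus Z$ the kernel of this form is $T_xE$. So on the compact set of unit vectors in $TM|_E$, the form $\beta_\Phi$ is positive wherever $dd^cG$ vanishes. For a large constant $L$, the form $\beta+dd^c(\Phi+LG)$ is therefore positive definite at every point of $E$, and hence on a neighborhood of $E$ in $M$. This proves the first assertion of Theorem \ref{main}.

It remains to treat the case where $M$ is open in the regular locus of a projective variety and \eqref{pos} is known only for $k=\dim V$. The conclusion does not involve $\omega$, so we may take $\omega$ to be the restriction of the Fubini-Study form in the hyperplane class. Let $V\subset E$ be irreducible of dimension $p>k\geq1$. A hyperplane not containing $V$ cuts out on it a nonzero effective cycle $\sum m_jV_j$ of dimension $p-1$, and the Poincar\'e-Lelong formula gives
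$$\int_V\alpha^k\wedge\omega^{p-k}=\sum_jm_j\int_{V_j}\alpha^k\wedge\omega^{p-1-k}.$$
By induction on $p-k$ all the inequalities \eqref{pos} hold, and the first assertion applies. \qed

\end{document}
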